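# Existence and stability of periodic director modulations in nematic electroconvection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rolls in homeotropic electroconvection can carry a periodic modulation of the in-plane director. Komineas, Zhao and Kramer found such states numerically in coupled amplitude equations with a damping $h$ and a director diffusivity $D_1$. We study the symmetric family analytically. For all $D_1>0$ and $0<h<1$ it has exactly one member for each period above the linear threshold. A single discriminant governs its stationary instabilities along the wavevector, and no sideband instability can precede the symmetry-breaking one. Under an explicit bound on the relaxation time of the rolls, a member that is stable in one dimension exists if and only if $h<(1+D_1/4)^{-1}$. In two dimensions we prove that a band of periods of order $[D_1/(h(1-h))]^{1/4}$ is stable against all Bloch perturbations whenever $h(1-h)\ge C_0D_1$. The constant $C_0$ depends only on the other coefficients. These states are nonlinear attractors in commensurate periodic boxes. For small $D_1$ they persist down to $h=O(D_1)$, whereas abnormal rolls lose stability at $h=2/3$.

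## I. Introduction

Electroconvection in a nematic layer is a standard example of a pattern that interacts with a soft mode. In a homeotropic cell this mode is the orientation of the in-plane director. The rolls exert a destabilizing torque on it. When this torque exceeds that of an aligning field, normal rolls (NRs) give way to abnormal rolls (ARs) with a rotated director [1]. Further above threshold, experiments show the director angle alternating periodically along the roll wavevector, while the rolls stay nearly straight [2].

Komineas, Zhao and Kramer [3] found these modulations in the amplitude equations of Ref. [1]. From the interaction of distant domain walls they argued that stable modulations require $h<h_{\rm osc}=(1+D_1/4)^{-1}$. For the coefficients of the material MBBA they computed stability limits, using perturbations in the plane with the same $x$ period as the pattern. The period 8, for example, was found stable for $0.23<h<0.67$. Later work has treated extended models with mean flow [4], and well-posedness and global attractors [5]. We know of no proof that the modulations are stable for any parameter values.

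Several general ideas are relevant. The one-dimensional (1D) equations are of skew-gradient type, for which min-max principles, elimination of one field, and long-wave criteria are known [6]. Oscillatory tails can bind distant walls [7]. In the extended Fisher–Kolmogorov equation, the transition to a saddle-focus separates a simple set of stationary states from one containing stable periodic patterns [8]. The present problem has no comparable free energy, the periods of interest are not large, and in the plane even the skew-gradient structure is generally lost.

Our main device is a special *flat-topped* modulation, in which the director profile has zero curvature at its extrema. Its stability can be decided cell by cell, without knowing the profile.

Section II sets up the problem. Section III treats 1D existence and stability, with no small parameter. Section IV proves stability in the plane, and Sec. V discusses the scope of the results.

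## II. Basic equations and their linearization

The scaled equations for the roll amplitude $A$ and the director angle $\phi$ are [1,3]

$$\tau\partial_tA=[1+\partial_x^2+\partial_y^2-2ic_1\phi\partial_y-\phi^2-|A|^2-i\nu(\partial_y\phi)]A,\tag{1}$$

$$\partial_t\phi=(D_1\partial_x^2+D_2\partial_y^2-h+|A|^2)\phi-c_2\,{\rm Im}(A^*\partial_yA).\tag{2}$$

We assume $\tau,D_1,D_2,\nu,c_2>0$, $c_1$ real and $0<h<1$. We abbreviate $D=D_1$ and $\phi_0=\sqrt{1-h}$. The NRs $(A,\phi)=(1,0)$ are unstable in this range. The ARs are $(\sqrt h,\pm\phi_0)$, and in the homeotropic case $c_1=c_2=1$ they are zig-zag unstable for $h<2/3$ [1,3].

Real stationary solutions that depend only on $x$ satisfy

$$A''=(P-Q)A,\qquad D\phi''=-P\phi,\qquad P=A^2-h,\quad Q=\phi_0^2-\phi^2.\tag{3}$$

They conserve

$$E=A'^2-D\phi'^2+P(Q-P/2).\tag{4}$$

The spatial exponents $k$ at an AR obey $k^2=h\pm(h^2-4h\phi_0^2/D)^{1/2}$. The AR is therefore a saddle-focus exactly when $Dh<4\phi_0^2$, that is, when $h<h_{\rm osc}$.

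A *symmetric state* of period $L=4X$ is a solution of (3) with $A>0$ on $[0,X]$, $\phi>0$ on $(0,X]$, and

$$\phi(0)=A'(0)=0,\qquad \phi'(X)=A'(X)=0.\tag{5}$$

It extends by reflection, with $A(x+2X)=A(x)$ and $\phi(x+2X)=-\phi(x)$. For such a state put

$$N=-\partial_x^2+A^2+\phi^2-1,\qquad M=N+2A^2=-\partial_x^2+V,$$

$$K=-D\partial_x^2-P,\qquad B=2A\phi .$$

Perturb ${\rm Re}A$, ${\rm Im}A$ and $\phi$ by $(a,b,\psi)e^{\lambda t+isy}$. With $\mu=\tau\lambda+s^2$ we obtain

$$\begin{aligned}(M+\mu)a+B\psi&=2ic_1s\phi b,\\ (N+\mu)b&=-is(2c_1\phi a+\nu A\psi),\\ (K+\lambda+D_2s^2)\psi-Ba&=-ic_2sAb.\end{aligned}\tag{6}$$

The spectrum in the plane is the union, over real $s$ and $|\theta|\le\pi$, of the eigenvalues of (6) with the Bloch conditions

$$a(x+2X)=e^{i\theta}a(x),\qquad (b,\psi)(x+2X)=-e^{i\theta}(b,\psi)(x).\tag{7}$$

Perturbations of period $L$ correspond to $\theta=0$ and $\theta=\pi$ only. Scalar products and norms refer to $L^2$ on an interval of length $2X$.

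Since $NA=0$ and $A>0$, we have $N\ge0$, with kernel spanned by $A$. Hence, for every $\theta$,

$$M\ge m:=2\min A^2,\qquad K\ge-p,\qquad p:=\max P.\tag{8}$$

Differentiating (3) gives

$$MA'=-B\phi',\qquad K\phi'=BA'.\tag{9}$$

At $s=0$ there are thus two neutral modes: the translation $(A',0,\phi')$ at $\theta=0$, and the phase shift $(0,A,0)$ at $\theta=\pi$.

We call a state *stable along $x$* if each of these is algebraically simple at its value of $\theta$, and all other eigenvalues with $s=0$ have ${\rm Re}\,\lambda<0$. We call it *stable in the plane* if in addition ${\rm Re}\,\lambda<0$ for all $s\neq0$ and all $\theta$.

## III. Modulations in one dimension

### A. The symmetric branch

**Result 1.** *A symmetric state exists if and only if $L>L_{\min}=2\pi\sqrt{D/(1-h)}$. It is unique, depends smoothly on $L$, and tends to the NRs as $L\downarrow L_{\min}$.*

At a maximum of $A$, Eq. (3) gives $A\le1$. Since $(1-A)''\le2(1-A)$, the strong maximum principle gives $A<1$ unless the solution is the NR state. Testing the equation for $\phi$ with $\sin(\pi x/2X)$ yields

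$$\min P\le D(\pi/2X)^2\le\max P<1-h.\tag{10}$$

So $L>L_{\min}$ is necessary.

For existence consider, on functions $\phi\in H^1(0,X)$ with $\phi(0)=0$,

$$J[\phi]=\frac12\int_0^X(D\phi'^2+h\phi^2)-\min_{A\in H^1,\,A\ge0}\frac12\int_0^X\Big(A'^2+(\phi^2-1)A^2+\frac{A^4}2\Big).$$

The inner functional is coercive and strictly convex in $A^2$, so it has a unique minimizer. Its minimum is therefore differentiable with respect to $\phi^2$, with derivative $A^2/2$. The minimum is nonpositive and is continuous under uniform convergence of $\phi$. Thus $J$ is coercive and has a minimizer $\phi\ge0$, which solves (3) and (5) together with the corresponding $A$.

For $L>L_{\min}$, a small multiple of $\sin(\pi x/2X)$ lowers $J$ below $J[0]=X/4$. Hence $\phi\not\equiv0$. Also $A\not\equiv0$, because $D\phi''=h\phi$ has no nonzero solution satisfying (5). Uniqueness for the initial value problem then gives the required strict positivity.

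For uniqueness we apply the Brezis–Oswald identity [9] to both equations. Given two solutions, multiply the difference of the expressions for $A''/A$ by $A_1^2-A_2^2$, and do the same for $\phi$. After integration and addition the mixed terms cancel, leaving

$$\int_0^X\Big[(A_1^2+A_2^2)\Big(\frac{A_1'}{A_1}-\frac{A_2'}{A_2}\Big)^2+D(\phi_1^2+\phi_2^2)\Big(\frac{\phi_1'}{\phi_1}-\frac{\phi_2'}{\phi_2}\Big)^2+(A_1^2-A_2^2)^2\Big]=0 .$$

The boundary terms vanish by (5) and $\phi_i'(0)>0$. So $A_1=A_2$, and then (3) gives $\phi_1=\phi_2$.

We shall repeatedly use the identity

$$\int_0^X(D|\psi'|^2-P|\psi|^2)=D\int_0^X\phi^2|(\psi/\phi)'|^2\ge0\qquad\text{if }\psi(0)=0.\tag{11}$$

It needs no condition at $X$, because $\phi'(X)=0$.

A null vector of the linearization of (3) and (5) satisfies $Ma+B\psi=0$ and $K\psi=Ba$. Then $\langle a,Ma\rangle+\langle\psi,K\psi\rangle=0$, so $a=0$ by (8) and (11), and hence $\psi=0$. The implicit function theorem and uniqueness now give smoothness in $L$.

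Finally, as $L\downarrow L_{\min}$, the bound $J\le X/4$ keeps $\phi$ bounded, and (10) gives $\max A\to1$. Every limit of the solutions is therefore the NR state.

### B. A criterion for all Bloch numbers

At $s=\lambda=0$, the fields $a$ and $\psi$ obey

$$a''=Va+B\psi,\qquad D\psi''=-P\psi-Ba.\tag{12}$$

Let $T$ be the matrix that maps $(a,a',\psi,\psi')(0)$ to $(a,a',-\psi,-\psi')(2X)$, and define

$$\Delta(L)={\rm tr}\,T-2 .$$

**Result 2.** *If $\Delta>-2$, the state is unstable for every $\tau$, already against perturbations of period $L$. If $\Delta<-2$ and $\tau p<m$, it is stable along $x$.*

The matrix $T$ preserves the symplectic form $D(\psi_1\psi_2'-\psi_1'\psi_2)-(a_1a_2'-a_1'a_2)$. By (9) it has the eigenvalue 1. Consequently

$$\det(T-\rho)=(\rho-1)^2(\rho^2-\Delta\rho+1).\tag{13}$$

Eliminating $a$ gives the self-adjoint operator

$$H_\theta=K+BM^{-1}B$$

with the conditions (7). Let $q_\theta$ be its quadratic form and $\eta(\theta)$ its lowest eigenvalue.

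By (11), $q_\theta$ is strictly positive on the subspace $\psi(0)=\psi(2X)=0$, which has codimension one. By compactness it is coercive there. Therefore

$$\omega(\theta)=\min\{q_\theta[\psi]:\psi(0)=1\}$$

is attained and has the same sign as $\eta(\theta)$. We relate it to $\Delta$ by a formula of Hill's type [10].

The minimizer and $a=-M^{-1}B\psi$ solve (12) on $(0,2X)$. They satisfy all the Bloch conditions except possibly the one for $\psi'$. Integration by parts gives $\omega=-D[e^{-i\theta}\psi'(2X)+\psi'(0)]$. Their initial vector $v$ thus satisfies

$$(T-e^{i\theta})v=(0,0,0,e^{i\theta}\omega/D)^{\mathsf T},\qquad v_3=1 .$$

The minor of $T-e^{i\theta}$ obtained by deleting row 4 and column 3 never vanishes. Otherwise there would be a nontrivial solution with $\psi(0)=\psi(2X)=0$ and $q_\theta[\psi]=0$. Cramer's rule and (13) now give

$$\omega(\theta)=\kappa(\theta,L)\,(1-\cos\theta)(2\cos\theta-\Delta).\tag{14}$$

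Here $\kappa$ is continuous and nowhere zero. It is real because $\omega$ is, so it has one sign on the whole branch.

As $L\downarrow L_{\min}$ we have $\Delta\to2\cosh(2\sqrt2X)>2$. In the same limit the trial function $\psi=1$ shows that $\omega(\pi)<0$. Hence $\kappa>0$. In particular,

$$\eta(\pi)>0\iff\Delta<-2\iff\eta(\theta)>0\ \text{ for all }\theta\ne0 .\tag{15}$$

Equation (14) also shows that $H_0\ge0$, with kernel spanned by $\phi'$.

We turn to the dynamics. If $\Delta>-2$, the lowest eigenvalue of $\lambda+K+B(M+\tau\lambda)^{-1}B$ at $\theta=\pi$ is negative for $\lambda=0$ and positive for large $\lambda$. It vanishes at some $\lambda>0$, which proves instability.

For the converse we record two estimates, keeping $s$ for later use. Let ${\rm Re}\,\lambda\ge0$ and $\|\psi\|=1$, and put

$$u=(M+\mu)^{-1}B\psi,\qquad F=\lambda+D_2s^2+\langle\psi,K\psi\rangle+\langle B\psi,u\rangle.\tag{16}$$

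Since $\langle B\psi,u\rangle=\langle u,Mu\rangle+\bar\mu\|u\|^2$,

$${\rm Im}F=(1-\tau\|u\|^2)\,{\rm Im}\lambda,\qquad {\rm Re}F\ge D_2s^2-p+(m+s^2)\|u\|^2.\tag{17}$$

If $H_\theta\ge0$ and $t\ge0$, the inequality $(M+t)^{-1}\ge\frac m{m+t}M^{-1}$ gives

$$K+B(M+t)^{-1}B\ge\frac{mH_\theta+tK}{m+t}\ge-\frac pm\,t.\tag{18}$$

Now let $\Delta<-2$, $\tau p<m$ and $s=0$. The field $b$ decouples, and its only nondecaying mode is the simple phase mode. An eigenvalue of the $(a,\psi)$ system with ${\rm Re}\,\lambda\ge0$ requires $F=0$.

If $\lambda$ is not real, (17) forces $\tau\|u\|^2=1$, and then ${\rm Re}F\ge m/\tau-p>0$. If $\lambda>0$, (18) gives $F\ge(1-\tau p/m)\lambda>0$. The case $\lambda=0$ gives only the translation, by (15).

It remains to exclude a Jordan chain. Pairing the chain equations with $(-A',\phi')$ and using (9) would give $\|\phi'\|^2=\tau\|A'\|^2$. But (18), applied to $\phi'$ and differentiated at $t=0$, gives $\|A'\|^2\le(p/m)\|\phi'\|^2$. This completes the proof.

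### C. Flat-topped states

**Result 3.** *If $h<h_{\rm osc}$, there is a period $L_*$ for which $\min A^2=A(X)^2=h$, and $\Delta(L_*)<-2$. If also $\tau\le2h/(1-h)$, all states in an open interval of periods around $L_*$ are stable along $x$.*

Call a state *flat-topped* if $P(X)=0$, or equivalently $\phi''(X)=0$. We first show that every such state has $\Delta<-2$.

Work on the cell $[-X,X]$ and write

$$\langle f,M^{-1}f\rangle=\max_a\Big(2\,{\rm Re}\langle a,f\rangle-\int(|a'|^2+V|a|^2)\Big).\tag{19}$$

Restricting the maximum to $a(\pm X)=0$ can only lower it. Hence $q_\theta\ge q_c$, where

$$q_c[\psi]=\int_{-X}^X(D|\psi'|^2-P|\psi|^2)+\langle B\psi,M_{\rm Dir}^{-1}B\psi\rangle$$

and $M_{\rm Dir}$ has Dirichlet conditions. We regard $q_c$ as a form on all of $H^1(-X,X)$.

By (11), $q_c$ is strictly positive on the subspace $\psi(0)=0$. Since $A'(\pm X)=0$, Eq. (9) gives $M_{\rm Dir}^{-1}B\phi'=-A'$. Since $\phi''(\pm X)=0$, integration by parts leaves no boundary term, and $\phi'$ is $q_c$-orthogonal to every function. Because $\phi'(0)\ne0$, every $\psi$ is a multiple of $\phi'$ plus a function vanishing at 0. Thus $q_c\ge0$, with equality only on multiples of $\phi'$.

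If $q_\theta[\phi']=0$, then $-A'$ also maximizes (19), with $f=B\phi'$, in the Bloch class. It must then satisfy $A''(X)=e^{i\theta}A''(-X)$. Now $A''(-X)=A''(X)$. This number is nonzero, since otherwise the solution $(A',\phi')$ of (12) would have zero initial data at $X$. So $\theta=0$, and (15) gives $\Delta<-2$.

We next show that a flat-topped state exists. Near $L_{\min}$ we have $P>0$ everywhere. Whenever $P\ge0$, the function $\phi$ is concave and nondecreasing on $[0,X]$. The function $w=-A'$ then satisfies

$$Mw=B\phi'\ge0,\qquad w(0)=w(X)=0,\tag{20}$$

so $w>0$ on $(0,X)$ by the maximum principle. Let $L_*$ be the first period at which $\min P=0$. The minimum is attained at $X$, so this state is flat-topped, provided $L_*$ is finite.

Suppose instead that $P>0$ for every $L$. Then $\sqrt h<A<1$. If $x\le X-1$ and $\phi(x)>1$, we have $A''\ge(\phi(x)^2-1)\sqrt h$ on $[x,X]$. Two integrations give $\phi(x)^2\le1+2/\sqrt h$. Moreover $P$ decreases and $\phi$ has no zero in $(0,X]$, so Sturm comparison gives $P(x)\le D\pi^2/x^2$.

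Letting $X\to\infty$ along a subsequence, we obtain a bounded monotone solution on $[0,\infty)$ with $\phi(0)=0$, $A\ge\sqrt h$ and $A\to\sqrt h$. It converges to an equilibrium, which must be the AR state. For $h<h_{\rm osc}$ this is a saddle-focus whose eigenvectors have nonzero $A$ components. Hence

$$A-\sqrt h=Re^{-\alpha x}[\cos(\beta x+\vartheta)+o(1)],\qquad R\beta\neq0,$$

which contradicts $A\ge\sqrt h$. So $L_*$ is finite.

At $L_*$ we have $m=2h$ and $p<1-h$, so $\tau\le2h/(1-h)$ implies $\tau p<m$. Both hypotheses of Result 2 are open conditions in $L$, and Result 3 follows.

### D. Instability at strong damping

**Result 4.** *If $h\ge h_{\rm osc}$, then $\Delta(L)>2$ for every $L>L_{\min}$. Every symmetric state is then unstable, whatever the value of $\tau$.*

The hypothesis reads $4\phi_0^2\le Dh$. We first prove the pointwise bounds

$$Y:=2P-Q>0,\qquad Z:=2Q-P>0.\tag{21}$$

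They hold near $L_{\min}$, where $P$ and $Q$ tend to $1-h$. At a first period where they fail, we have $Y,Z\ge0$. Then $P,Q\ge0$ and $4\phi^2\le DA^2$ everywhere, and $Y$ or $Z$ has a zero minimum at some point $x_0$.

If both vanish at $x_0$, then $P$ and $Q$ have zero minima there. This gives the initial data of an AR, which is impossible. So $P,Q>0$ and $4\phi^2<DA^2$ at $x_0$. From (3),

$$P''/2=A'^2+A^2(P-Q),\qquad Q''/2=-\phi'^2+P\phi^2/D .$$

If $Z(x_0)=0$, then at that point

$$Z''/2=-2\phi'^2-A'^2+P\,(2\phi^2/D-A^2/2)<0,$$

which cannot hold at a minimum.

If $Y(x_0)=0$, then $Q=2P$ there, so $P\le\phi_0^2/2\le Dh/8$. The condition $Y'=0$ gives $A'^2=\phi^2\phi'^2/(4A^2)\le D\phi'^2/16$. Evaluating (4) at $X$ gives $E=PZ/2\ge0$. Evaluating it at $x_0$ then gives $D\phi'^2-A'^2\le3P^2/2$. Thus $D\phi'^2\le8P^2/5$ and $A'^2\le P^2/10$. It follows that

$$Y''/2\le2A'^2+\phi'^2-2A^2P\le\frac{P^2}5+\frac{hP}5-2A^2P<0 .$$

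This is again impossible, and (21) is proved.

Now put $\chi=\sqrt D\,\psi$ in (12). Wherever $|\chi|\le a$,

$$a''-|\chi''|\ge Ga,\qquad G=V-P/D-4A|\phi|/\sqrt D .$$

Using $V=2A^2+P-Q$ and $4A|\phi|/\sqrt D\le A^2+4\phi^2/D$, we find from (21)

$$G\ge(h-4\phi_0^2/D)+(2P-Q)+(4Q-P)/D>0 .$$

Take the solution with $a(0)=a'(0)=1$ and $\chi(0)=\chi'(0)=0$. The functions $a\pm\chi$ are convex as long as both are positive. They therefore stay positive and increasing for all $x>0$, and $a$ grows exponentially.

By (13), $T$ then has a simple real eigenvalue $\rho$ with $|\rho|>1$, and $a(2nX)=R\rho^n+O(n)$ with $R\neq0$. Since $a>0$, we must have $\rho>1$. Hence $\Delta=\rho+1/\rho>2$.

## IV. Stability in the plane

The natural length of the modulations is

$$\ell=\Big[\frac{D}{h(1-h)}\Big]^{1/4}.$$

**Result 5.** *There are an absolute constant $\delta>0$ and a constant $C_0=C_0(\tau,D_2,\nu,c_1,c_2)$ with the following property. If*

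$$h(1-h)\ge C_0D_1,\tag{22}$$

*then $3\ell<L_*<60\ell$, and every symmetric state with $|L-L_*|\le\delta\ell$ is stable in the plane. In any periodic box whose $x$ length is a multiple of $L$, such a state is nonlinearly stable. Solutions starting sufficiently close to it in $H^2$ converge exponentially to a translated and phase-shifted copy.*

Condition (22) says that $\ell$ is small. All estimates below are uniform in $h\in(0,1)$.

### A. Period and spectral gap

Let $\ell\le1/15$, which implies $h<h_{\rm osc}$. Consider a state with $P\ge0$ and $X\le1$. Since $A''\ge-\phi_0^2A(0)$,

$$A(X)\ge A(0)(1-\phi_0^2X^2/2)\ge A(0)/2.\tag{23}$$

Integration of (3) gives $\int_0^X\phi^2A\le\phi_0^2\int_0^XA$. Concavity gives $\phi(x)\ge\phi(X)x/X$. Together with (23) these imply

$$\phi(X)^2\le6\phi_0^2,\qquad V\le8.\tag{24}$$

Suppose that $L_*\ge60\ell$, and take the state with $X=15\ell$. It exists because $L_{\min}=2\pi\sqrt h\,\ell^2$, and it has $P\ge0$. From $A''(X)\ge0$ and (10) we get $\phi(X)^2\ge\phi_0^2-P(X)\ge\phi_0^2/2$. On $[X/2,X]$ we have

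$$B\ge\sqrt h\,\phi(X),\qquad \phi'(x)\ge\frac{\phi(X)}{2D}\int_x^XP,\qquad P(x)\ge2\sqrt h\int_x^Xw .$$

In the variable $t=2(X-x)/X\in[0,1]$, Eq. (20) therefore gives

$$-w_{tt}+2w\ge\Lambda\int_0^t(t-t')w(t')\,dt',\qquad \Lambda=\frac{h\phi(X)^2X^4}{16D}\ge\frac{15^4}{32}>1215 .$$

Multiply by $r^2(1-r)$, where $r=1-t$, and integrate. Since $w=0$ at $t=0$, there are no boundary terms, and

$$\int_0^1w\,\Big[6r-2+2r^2(1-r)-\Lambda\Big(\frac{r^4}{12}-\frac{r^5}{20}\Big)\Big]dt\ge0 .$$

The bracket is negative, because $6r-2+2r^2(1-r)<6r-\frac32\le\frac{81}2r^4$ and $r^4/12-r^5/20\ge r^4/30$. This contradicts $w>0$. Hence $L_*<60\ell$.

At $L_*$ we have $A(X)=\sqrt h$, and (23) gives

$$0\le P\le3h\phi_0^2X^2.\tag{25}$$

With (10) this yields $X^4\ge\pi^2\ell^4/12$, so $L_*>3\ell$.

We now claim that there are absolute constants $\delta,c,C>0$ such that, for small $\ell$ and $|L-L_*|\le\delta\ell$,

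$$|\phi|\le C\phi_0,\qquad |P|\le Ch\phi_0^2\ell^2,\qquad \eta(\theta)\ge cD/\ell^2\ \text{ for }\ \pi/2\le|\theta|\le\pi.\tag{26}$$

It suffices to find such bounds along a subsequence of any sequence with $\ell\to0$ and $(L-L_*)/\ell\to0$. Put

$$x=\ell\xi,\qquad \phi=\phi_0\Phi,\qquad A=\sqrt h(1+\gamma U),\qquad\gamma=\phi_0^2\ell^2,\quad\tilde\gamma=h\ell^2 .$$

With $W=2U+\gamma U^2$ we have $P=h\gamma W$, and (3) becomes

$$\Phi_{\xi\xi}=-W\Phi,\qquad U_{\xi\xi}=(1+\gamma U)(\tilde\gamma W+\Phi^2-1).\tag{27}$$

By (24) and (25), the rescaled states at $L_*$ are bounded. A subsequence converges in $C^2$, on intervals of convergent length, to a solution of

$$\Phi_{\xi\xi}=-2U\Phi,\qquad U_{\xi\xi}=\Phi^2-1.\tag{28}$$

In the limit $\Phi$ is concave and $\Phi(0)=0$. At the right endpoint $U=0$, and $\Phi\ge1$ because $A''(X)\ge0$. So the limit is a nonconstant flat-topped solution.

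It is nondegenerate under the conditions (5). Indeed, a null vector satisfies $a_{\xi\xi}=2\Phi\psi$ and $(-\partial_\xi^2-2U)\psi=2\Phi a$. Pairing these equations and using (11) shows that $a$ is constant. Then $\psi=0$, and hence $a=0$. The implicit function theorem in $(\gamma,\tilde\gamma,X/\ell)$, together with the uniqueness in Result 1, shows that the states of period $L$ have the same limit. This gives the first two bounds in (26).

For $|\theta|\ge\pi/2$ the operator $-\partial_\xi^2$ acting on $a$ is uniformly invertible. Thus $\ell^2\eta(\theta)/D$ converges, uniformly in these $\theta$, to the lowest eigenvalue of

$$-\partial_\xi^2-2U+4\Phi(-\partial_\xi^2)^{-1}\Phi .$$

The cell argument of Sec. III C applies to this operator, with $(M,B,A',\phi')$ replaced by $(-\partial_\xi^2,2\Phi,U_\xi,\Phi_\xi)$. Its lowest eigenvalue is therefore positive, and it is continuous in $\theta$. This proves (26).

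For small $\ell$, (26) gives $h/2\le A^2\le2h$ and $p/m=O(\ell^2)$. We may thus assume

$$\tau p/m\le1/2,\qquad p/m\le D_2/2.\tag{29}$$

By (15) and (26), $\Delta<-2$ and $H_\theta\ge0$ for all $\theta$. Result 2 then gives stability along $x$.

### B. Transverse perturbations

Suppose that (6) has a nontrivial solution with $s\ne0$ and ${\rm Re}\,\lambda\ge0$. Put

$$z=isb,\qquad S=4\phi(M+\mu)^{-1}\phi .$$

Eliminating $a$ leaves

$$(N+\mu)z=s^2[c_1^2Sz+(\nu-c_1S)A\psi],\tag{30}$$

$$(\lambda+D_2s^2+K+ASA)\psi=A(c_1S-c_2)z.\tag{31}$$

By (7), the amplitude and phase perturbations have opposite Bloch factors. They cannot both vary slowly in $x$, and we treat the two possibilities separately. From here on the constants $c$ and $C$ may depend on $\tau,D_2,\nu,c_1,c_2$, but on nothing else.

*The range $|\theta|\le\pi/2$.* All wavenumbers of $z$ have modulus at least $\pi/4X$, so $\|(N+\mu)^{-1}\|\le C\ell^2$. Also $s^2\|S\|\le4\max\phi^2\le C$. For small $\ell$ the term $Sz$ in (30) can therefore be absorbed on the left. In particular $\psi\neq0$, and we normalize $\|\psi\|=1$.

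With $u$ as in (16), both $\|SA\psi\|$ and $\|S^*A\psi\|$ are at most $C\|u\|$. Equation (30) gives $\|z\|\le C\ell^2s^2(1+\|u\|)$. Pairing (31) with $\psi$ then gives

$$|F|\le C\ell^2s^2(1+\|u\|^2).\tag{32}$$

We bound $|F|$ from below. If $\tau\|u\|^2\ge1/2$, then (17) and (29) give ${\rm Re}F\ge s^2(D_2+\|u\|^2)$.

If $\tau\|u\|^2<1/2$, then (17) gives $|{\rm Im}\lambda|\le2|F|$. With $t={\rm Re}\,\mu$, the spectral theorem gives

$${\rm Re}\langle B\psi,u\rangle=\langle B\psi,(M+t)^{-1}B\psi\rangle-({\rm Im}\,\mu)^2\langle u,(M+t)^{-1}u\rangle .$$

By (18) and (29), it follows that ${\rm Re}F\ge D_2s^2/2-\tau({\rm Im}\lambda)^2/(2m)$. By (17) we also have ${\rm Re}F\ge D_2s^2/2-p$. The smaller of the two subtracted terms is at most their geometric mean, which by (29) is at most $|{\rm Im}\lambda|/2\le|F|$. Hence $|F|\ge D_2s^2/4$.

In both cases $|F|\ge cs^2(1+\|u\|^2)$. This contradicts (32) for small $\ell$.

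*The range $\pi/2\le|\theta|\le\pi$.* Now the wavenumbers of $a$ are large, and $M\ge c/\ell^2$. Writing $S_0=4\phi M^{-1}\phi$, we have

$$\|S\|\le C\phi_0^2\ell^2,\qquad \|S-S_0\|\le C\phi_0^2\ell^4|\mu|.\tag{33}$$

In the variables $(a,b,\psi)$, the linearized operator is a nonpositive self-adjoint diffusion operator plus a multiplication operator of norm at most $C(1+|s|)$. An eigenvalue with ${\rm Re}\,\lambda\ge0$ therefore has $|\lambda|\le C(1+|s|)$, and $|\mu|\le C(1+s^2)$.

Pair (30) with $c_2z/s^2$, pair (31) with $\nu\psi$, and add the real parts. The terms $\pm\nu c_2\,{\rm Re}\langle z,A\psi\rangle$ cancel. Both weights are positive, and this is where $\nu>0$ is used. With $N\ge0$, (26), (33) and $h\phi_0^2\ell^4=D$, we obtain

$$c_2(1-C\ell^2)\|z\|^2+\nu\big[D_2s^2+cD/\ell^2-CD(1+s^2)\big]\|\psi\|^2\le C\sqrt D\,\|z\|\,\|\psi\| .$$

The right side is at most $\frac12c_2\|z\|^2+CD\|\psi\|^2$. Since $D\le\ell^4$, for small $\ell$ this forces $z=\psi=0$, and then $a=0$.

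No eigenvalue with $s\ne0$ therefore has ${\rm Re}\,\lambda\ge0$. The state is stable in the plane.

### C. Nonlinear stability

In a periodic box, (1) and (2) form a semilinear parabolic system. Its nonlinearity is smooth from $H^\alpha$ to $L^2$ for $1<\alpha<2$.

We use the principle of linearized stability for manifolds of equilibria [11]. Suppose that an equilibrium lies on a smooth manifold of equilibria whose tangent space is the kernel of the linearization. Suppose also that zero is a semisimple eigenvalue and that the rest of the spectrum lies in ${\rm Re}\,\lambda<0$. Then the equilibrium is stable, and nearby solutions converge exponentially to a point of the manifold.

Here the manifold consists of the states $(e^{i\vartheta}A(x-x_0),\phi(x-x_0))$. The spectrum in the box is discrete and is made up of eigenvalues of (6) and (7). Stability in the plane supplies all the hypotheses, and Result 5 is proved.

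## V. Concluding remarks

The 1D results hold for every $D_1$. For the MBBA values $D_1=0.2$ and $\tau=0.5$ used in Ref. [3], the condition on $\tau$ in Result 3 reads $h\ge1/5$. Symmetric modulations that are stable along $x$ therefore exist throughout $1/5\le h<20/21$, and none exists for $h\ge20/21$. The threshold inferred in Ref. [3] from distant walls is thus exact for the whole symmetric branch. Equation (15) also shows that no stationary sideband instability can narrow the band between the two symmetry-breaking limits computed there.

The proof in the plane shows why modulations survive the zig-zag instability of ARs. That instability couples slow amplitude and phase perturbations through a nonzero uniform director angle. When the angle alternates in sign, the two perturbations belong to opposite Bloch factors, and one of them is strongly damped. For small $D_1$ the stable range (22) covers all of $0<h<1$ except two intervals of width $O(D_1)$. By Result 4, this order is optimal at the upper end.

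To restore physical units, write $h=\varepsilon_{\rm AR}/\varepsilon$, where $\varepsilon$ is the reduced control parameter. Lengths are measured in units of $\xi_{xx}\varepsilon^{-1/2}$, with $\xi_{xx}$ the coherence length [3]. In the range (22), the stable periods found here are then within constant factors of

$$\xi_{xx}\Big[\frac{D_1}{\varepsilon_{\rm AR}(\varepsilon-\varepsilon_{\rm AR})}\Big]^{1/4}.$$

This is consistent with the observed shortening of the modulations at higher voltage [2,3], and it gives an exponent that could be tested.

The constant $C_0$ comes partly from a compactness argument and has not been evaluated. Stability in the plane at the particular value $D_1=0.2$ therefore still rests on the numerical work of Ref. [3]. We have not treated nonsymmetric or nonperiodic modulations, the case $h=0$, or nonlinear stability in the unbounded plane.

## References

[1] A. G. Rossberg, A. Hertrich, L. Kramer, and W. Pesch, Phys. Rev. Lett. **76**, 4729 (1996).

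[2] A. G. Rossberg, N. Éber, Á. Buka, and L. Kramer, Phys. Rev. E **61**, R25 (2000); Á. Buka, P. Tóth, N. Éber, and L. Kramer, Phys. Rep. **337**, 157 (2000).

[3] S. Komineas, H. Zhao, and L. Kramer, Phys. Rev. E **67**, 031701 (2003); arXiv:nlin/0212028.

[4] A. Krekhov, B. Dressel, W. Pesch, V. Delev, and E. Batyrshin, Phys. Rev. E **92**, 062510 (2015).

[5] H. Kalantarova, V. Kalantarov, and O. Vantzos, arXiv:1910.04676 and arXiv:2102.04529.

[6] E. Yanagida, J. Differential Equations **179**, 311 (2002); M. Kuwamura and E. Yanagida, Physica D **175**, 185 (2003); C.-N. Chen and X. Hu, Commun. Partial Differential Equations **33**, 189 (2008).

[7] P. Coullet, C. Elphick, and D. Repaux, Phys. Rev. Lett. **58**, 431 (1987); see also B. Sandstede and A. Scheel, J. Differential Equations **172**, 134 (2001).

[8] J. B. van den Berg, J. Differential Equations **161**, 110 (2000); W. D. Kalies, J. Kwapisz, J. B. VandenBerg, and R. C. A. M. VanderVorst, Commun. Math. Phys. **214**, 573 (2000).

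[9] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[10] S. V. Bolotin and D. V. Treschev, Russian Math. Surveys **65**, 191 (2010).

[11] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, Berlin, 1981), Sec. 5.1; J. Prüss, G. Simonett, and R. Zacher, J. Differential Equations **246**, 3902 (2009).
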